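\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}
\def\one{\mathbf{1}}
\def\erfc{\operatorname{erfc}}
\def\erf{\operatorname{erf}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Sharp Outage Bounds in Terms of\\the Spatial Contention}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spatial contention $\gamma$ of an ALOHA network is the slope of its outage probability at transmit probability $p=0$. Haenggi conjectured that the bounds $1-p\gamma\leqslant p_s\leqslant e^{-p\gamma}$ on the success probability, known for basic Rayleigh fading models, extend to general ALOHA networks. We show that they do not, and we determine when they hold. The lower bound holds for all node placements if and only if the distribution function of the desired signal power is subadditive. The upper bound holds for all sub-Poisson placements if and only if this distribution is new better than used. For a $d$-dimensional Poisson network with path loss exponent $\alpha$ and Nakagami-$m$ fading, the conjecture is true exactly when $m=1$, or $m>1$ and $\alpha\geqslant 2d$.

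We then find what replaces the lower bound. Over all networks with uniform mean density, the largest outage probability for a given $p\gamma$ is obtained for every $d$ and $\alpha$ and every unimodal fading law. For stationary networks with arbitrary power control and channel access, the best linear bound is determined within a factor $4/\pi$, and exactly for line networks that have $\alpha=2$ or non-fading interferers of equal power.
\end{abstract}

\section{Introduction}

\subsection{Background}
Closed-form outage probabilities are rare outside Poisson networks with Rayleigh fading. Haenggi \cite{H} proposed to describe a slotted ALOHA network by one number, the {\em spatial contention} $\gamma=-p_s'(0)$, where $p_s(p)$ is the success probability at transmit probability $p$. His central outage result is that, in the Rayleigh fading networks he considers,
\begin{equation}
 1-p\gamma\leqslant p_s\leqslant e^{-p\gamma},\qquad 0\leqslant p\leqslant 1,
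 \label{conj}
\end{equation}
and he conjectures in \cite[Sec.~VII]{H} that \eqref{conj} holds for general ALOHA networks. The conjecture is attractive because $\gamma$ can be computed by treating the interferers one at a time. We decide the conjecture and give sharp bounds for the cases where it fails.

\subsection{Main results}
The {\em uncertainty cube} of \cite{H} gives a network three coordinates $(u_l,u_f,u_a)$. They range from deterministic to Poisson placement, from no fading to Rayleigh fading, and from TDMA to ALOHA. Nakagami-$m$ fading has $u_f=1/m$. Our results are as follows.
\begin{itemize}
\item {\em Arbitrary placement} (Propositions \ref{p:iff}--\ref{p:ray}). Each half of \eqref{conj} is equivalent to an inequality for the fading law of the desired link. Both halves hold for all sub-Poisson placements under Nakagami-$m$ fading if and only if $m=1$, and under Rice fading if and only if $K\leqslant 1$.
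\item {\em Poisson placement} (Proposition \ref{p:ppp}). The lower bound holds for every fading law if $\alpha\geqslant 2d$. If $\alpha<2d$, it fails for every $m>1$. Thus the conjecture fails in planar Poisson networks with $2<\alpha<4$ and $0\leqslant u_f<1$.
\item {\em Uniform mean density} (Proposition \ref{p:unif}). We have $p_s\geqslant 1-\frac{\alpha}{\alpha-d}\,p\gamma$, and the constant is optimal for all $d$ and $\alpha$. We also find the exact worst case for each unimodal fading law and each value of $p\gamma$.
\item {\em Stationary networks} (Propositions \ref{p:stat}--\ref{p:equal}). For $d=1$ and $\alpha=2$, the optimal constant drops from $2$ to $\pi/2$, and the regular line network is the worst case. In general, we determine the constant only within a factor $4/\pi$.
\end{itemize}

\subsection{Models, notation, and definitions}
{\em Channel model.} The receiver is at the origin of $\R^d$, and noise is neglected. The desired signal power $S>0$ has distribution function $F$, and $\bar F\triangleq 1-F$. The path loss exponent is $\alpha>d$, and $\delta\triangleq d/\alpha$. Under Nakagami-$m$ fading, $S$ is gamma distributed with shape $m$ and mean $1$. The case $m=1$ is Rayleigh fading, and $m=\infty$ means $S=1$. The volume of the unit ball is $c_d$.

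{\em Network model.} The potential interferers form a point process $\{x_i\}$, possibly deterministic. They have iid power gains $h_i$ and iid Bernoulli$(p)$ transmit indicators $B_i$. The positions, gains, indicators, and $S$ are independent. For an SIR threshold $\theta$,
\[
 u_i\triangleq\theta h_i|x_i|^{-\alpha},\qquad p_s\triangleq\P\Big[S>\sum_i B_iu_i\Big].
\]

{\em Sub-Poisson placement.} We call the placement sub-Poisson if
\begin{equation}
 \E\prod_i\big(1-g(x_i)\big)\leqslant\exp\Big(-\E\sum_i g(x_i)\Big)
 \label{subp}
\end{equation}
for all measurable $g\colon\R^d\to[0,1]$. This covers the Poisson point process (PPP) and all independently placed nodes, in particular deterministic networks and perturbed lattices.

{\em Spatial contention.} Let $f(x)\triangleq\E F(\theta h|x|^{-\alpha})$ and
\[
 \gamma\triangleq\E\sum_i F(u_i)=\E\sum_i f(x_i),\qquad
 \gamma^*\triangleq\E\sum_i\min\{1,u_i/S\}.
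\]
We assume $\gamma^*<\infty$ throughout. Then $\gamma$ is the spatial contention of \cite{H}.

\begin{lemma}\label{l:slope}
$1-p_s\leqslant p\gamma^*$, and $(1-p_s)/p\to\gamma$ as $p\to0$.
\end{lemma}
\begin{IEEEproof}
Put $v_i=\min\{1,u_i/S\}$ and $J=\sum_iB_iv_i$. An outage occurs if and only if $J\geqslant1$. Let $\chi(t)=1/t$ for $t\geqslant1$ and $\chi(t)=0$ otherwise. Then $\one_{J\geqslant1}=\sum_iB_iv_i\chi(J)$, so
\[
 \frac{1-p_s}{p}=\E\sum_i v_i\,\chi(v_i+J_i),\qquad J_i\triangleq\sum_{k\neq i}B_kv_k.
\]
The bound follows from $\chi\leqslant1$. Couple the indicators monotonically in $p$, so that $J_i\downarrow0$ almost surely as $p\downarrow0$. Since $\chi$ is right-continuous, dominated convergence gives the limit $\E\sum_i\one_{v_i=1}=\gamma$.
\end{IEEEproof}

\section{Related Work}

\subsection{$(u_l,u_f,1)$: Low-density asymptotics and outage bounds}
In \cite{H}, \eqref{conj} is established for a Rayleigh fading desired link with fixed or Poisson interferers. It is also checked for the non-fading planar PPP with $\alpha=4$, which turns out to be the borderline case. The expansion $p_s=1-p\gamma+o(p)$ was extended to motion-invariant point processes in \cite{GGH} and to analytic fading laws in \cite{GAH}. Lemma \ref{l:slope} is a version of these results without smoothness assumptions. They do not decide \eqref{conj} at any $p>0$.

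For the non-fading planar PPP, Weber, Andrews, and Jindal \cite{WAJ} derive the upper bound in \eqref{conj} from dominant interferers, and $1-p_s\leqslant\frac{\alpha}{\alpha-2}p\gamma$ from Markov's inequality. We show that for the PPP this factor can be removed exactly when $\alpha\geqslant4$, and that it cannot be reduced if only the mean density is known. Comparisons of point processes such as \eqref{subp} were developed for interference problems in \cite{BY,LT}.

\subsection{Worst-case dependence}
Extremal sums of dependent variables with given monotone densities were found by Wang and Wang \cite{WW} and applied to dependent fading in \cite{BJ}. In the extremal coupling, large summands occur alone and small ones add up to a constant. Section \ref{s:unif} carries this idea over to point processes.

\subsection{$(0,0,u_a)$: Polarization}
The polarization problem asks how large the minimum of the potential of $n$ points can be. On the circle, Hardin, Kendall, and Saff \cite{HKS} proved the conjecture of Ambrus, Ball, and Erd\'elyi \cite{ABE} that equal spacing is optimal. For inverse squares, the strong polarization inequality was proved in \cite{MO}, and its weighted form in \cite{GOP}. We use \cite{HKS} in Proposition \ref{p:equal}. The linear bound in Proposition \ref{p:line} could be deduced in the same way from the planar case of \cite{GOP}. We instead prove an integral inequality directly, which also gives the exact worst case under Rayleigh fading.

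\section{Networks with Arbitrary Node Placement}

\subsection{$(u_l,u_f,1)$: Necessary and sufficient conditions}

\begin{proposition}[Range of validity of the two bounds]\label{p:iff}
Fix the distribution $F$ of the desired signal power, and let the fading of the interferers be arbitrary.
\begin{enumerate}
\item[(a)] $p_s\geqslant1-p\gamma$ for all networks and all $p$ if and only if
\begin{equation}
 F(x+y)\leqslant F(x)+F(y)\quad\text{for all }x,y>0.\label{subadd}
\end{equation}
\item[(b)] $p_s\leqslant e^{-p\gamma}$ for all sub-Poisson networks and all $p$ if and only if
\begin{equation}
 \bar F(x+y)\leqslant\bar F(x)\bar F(y)\quad\text{for all }x,y>0.\label{nbu}
\end{equation}
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
(a) Since $F(0+)=0$, \eqref{subadd} makes $F$ continuous, so it extends to countable sums. Hence $1-p_s\leqslant\E\sum_iB_iF(u_i)=p\gamma$. Conversely, two fixed non-fading interferers with $u_1=x$ and $u_2=y$ give
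\begin{equation}
 p_s=1-p\gamma-p^2\big(F(x+y)-F(x)-F(y)\big).\label{two}
\end{equation}

(b) By \eqref{nbu} and \eqref{subp},
\[
 p_s\leqslant\E\prod_i\bar F(B_iu_i)=\E\prod_i\big(1-pf(x_i)\big)\leqslant e^{-p\gamma}.
\]
Conversely, suppose that \eqref{nbu} fails at $(x,y)$. This means that $\Delta\triangleq F(x)+F(y)-F(x+y)>F(x)F(y)$, which forces $F(x),F(y)>0$. Choose $\epsilon>0$ with $(1-\epsilon)\Delta>F(x)F(y)$. Take two sites at which a non-fading node has $u=x$ and $u=y$. Occupy them with probabilities $s_1=\eta/F(x)$ and $s_2=\eta/F(y)$, and both together with probability $q=2(1-\epsilon)s_1s_2$. This is possible for small $\eta$.

Let $g$ take the values $g_1,g_2$ at the two sites, and put $z=s_1g_1+s_2g_2$. The left side of \eqref{subp} is
\[
 1-z+qg_1g_2\leqslant1-z+(1-\epsilon)z^2/2\leqslant e^{-z},
\]
provided that $s_1+s_2\leqslant3\epsilon$. So the network is sub-Poisson for small $\eta$. It has $\gamma=2\eta$, and at $p=1$ we get $p_s=1-2\eta+q\Delta>1-2\eta+2\eta^2\geqslant e^{-\gamma}$.
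\end{IEEEproof}

In reliability theory, \eqref{nbu} is the {\em new better than used} property \cite{BP}. It holds if $S$ is constant or has a log-concave density, since then $\log\bar F$ is concave. Condition \eqref{subadd} holds if the density is non-increasing. Some restriction on clustering is needed in (b), whatever the fading: a network that is empty with probability $1/2$ has $p_s\geqslant1/2$, while $\gamma$ can be arbitrarily large.

\subsection{$(u_l,1/m,1)$: Nakagami and Rice fading}

\begin{proposition}\label{p:nak}
Let all links have the same fading law.
\begin{enumerate}
\item[(a)] Under Nakagami-$m$ fading, $0<m\leqslant\infty$, the lower bound in \eqref{conj} holds for all placements if and only if $m\leqslant1$. The upper bound holds for all sub-Poisson placements if and only if $m\geqslant1$.
\item[(b)] Under Rice fading with factor $K$, the upper bound holds for all sub-Poisson placements. The lower bound holds for all placements if and only if $K\leqslant1$.
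\end{enumerate}
\end{proposition}
\begin{IEEEproof}
The gamma density is non-increasing for $m\leqslant1$ and log-concave for $m\geqslant1$. Up to scaling, the Rice power density is $e^{-x}I_0(2\sqrt{Kx})$. It is log-concave, because $I_0(2\sqrt z)=\prod_n(1+4z/z_n^2)$, where the $z_n$ are the positive zeros of $J_0$. Its logarithmic derivative at $0$ is $K-1$, so it is non-increasing if $K\leqslant1$. Proposition \ref{p:iff} now gives all the positive statements.

For the negative ones, take two fixed interferers with $u_i=\eta h_i$. By \eqref{two}, $p_s=1-p\gamma-p^2D$ with $D=\E[F(u_1+u_2)-F(u_1)-F(u_2)]$. For finite $m$, there is a $c>0$ with $F(x)\leqslant cx^m$ and $F(x)\sim cx^m$ as $x\to0$. So, as $\eta\to0$,
\[
 \eta^{-m}D\to c\,\E\big[(h_1+h_2)^m-h_1^m-h_2^m\big],
\]
which has the sign of $m-1$. The lower bound therefore fails for $m>1$. The upper bound fails for $m<1$, because $e^{-p\gamma}=1-p\gamma+O(\eta^{2m})$. For $m=\infty$, take $\eta=1/2$, which gives $D=1$. Under Rice fading, $F''$ is bounded and $\eta^{-2}D\to F''(0)(\E h)^2$, which is positive for $K>1$.
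\end{IEEEproof}

\subsection{$(u_l,1,1)$: The optimal lower bound under Rayleigh fading}
Even where it is valid, the linear bound says nothing for $p\gamma\geqslant1$. The following bound remains positive for all $p<1$.

\begin{proposition}\label{p:ray}
Let the desired link be Rayleigh fading, and put $k=\lfloor\gamma\rfloor$. For every placement,
\begin{equation}
 p_s\geqslant(1-p)^k\big(1-p(\gamma-k)\big)\geqslant(1-p)^\gamma.\label{ray}
\end{equation}
The first bound is the best possible for all $p$ and $\gamma$.
\end{proposition}
\begin{IEEEproof}
Retain each node independently with probability $f(x_i)$, and let $N$ be the number retained. Then $\E N=\gamma$ and $p_s=\E\prod_i(1-pf(x_i))=\E(1-p)^N$. The linear interpolation of $n\mapsto(1-p)^n$ is convex and lies above $t\mapsto(1-p)^t$, so Jensen's inequality gives \eqref{ray}. The bound is approached by $k$ fixed interferers that tend to the receiver, with one more placed so that $\sum_if(x_i)=\gamma$.
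\end{IEEEproof}

\section{Poisson Networks}
Suppose that the mean measure of the nodes is $\lambda$ times Lebesgue measure. For $g\geqslant0$, Campbell's theorem gives
\begin{equation}
 \E\sum_ig(u_i)=\Lambda\int_0^\infty g(u)\,\delta u^{-1-\delta}\,\d u,\qquad
 \Lambda\triangleq\lambda c_d\theta^\delta\E[h^\delta].\label{camp}
\end{equation}
In particular,
\begin{equation}
 \gamma=\Lambda\E[S^{-\delta}],\qquad\gamma^*=\gamma/(1-\delta).\label{gam}
\end{equation}
Under Nakagami-$m$ fading, these are finite only if $m>\delta$.

\begin{proposition}[The conjecture for $(1,u_f,1)$ networks]\label{p:ppp}
Let the nodes form a homogeneous PPP, with arbitrary fading of the interferers.
\begin{enumerate}
\item[(a)] If $\alpha\geqslant2d$, then for every $F$,
\begin{equation}
 p_s\geqslant\erfc\big(\tfrac{\sqrt\pi}{2}\,p\gamma\big)\geqslant1-p\gamma.\label{erfc}
\end{equation}
The first inequality is an equality if $\alpha=2d$ and $S=1$.
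\item[(b)] Let the desired link be Nakagami-$m$ with $\delta<m\leqslant\infty$. The upper bound in \eqref{conj} holds if and only if $m\geqslant1$. The lower bound holds if and only if $m\leqslant1$ or $\alpha\geqslant2d$. Otherwise, it fails at arbitrarily small $p$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
For $0<a\leqslant1$, let $Z_a$ be positive stable with $\E e^{-sZ_a}=e^{-s^a}$. We use three standard facts \cite{Z}. First, $\E Z_a^q=\Gamma(1-q/a)/\Gamma(1-q)$ for $q<a<1$. Second, $\P[Z_{1/2}^{-1/2}>t]=\erfc(t/2)$. Third, $Y\triangleq Z_\delta^{-\delta}$ has a density that is smooth on $[0,\infty)$ and equals $1/\Gamma(1-\delta)$ at $0$.

Put $c=\Lambda\Gamma(1-\delta)$. By \eqref{camp} and the Laplace functional of the PPP, $\sum_iB_iu_i$ is distributed as $(pc)^{1/\delta}Z_\delta$. Hence
\begin{equation}
 p_s=\P[Y>pcS^{-\delta}].\label{stable}
\end{equation}

(a) Here $2\delta\leqslant1$. A comparison of Laplace transforms shows that $Z_\delta$ is distributed as the independent product $Z_{1/2}^{1/(2\delta)}Z_{2\delta}$. Thus $Y$ is distributed as $Z_{1/2}^{-1/2}Z_{2\delta}^{-\delta}$, and
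\[
 p_s=\E\erfc(pW),\qquad W\triangleq\tfrac c2S^{-\delta}Z_{2\delta}^\delta.
\]
Since $\E Z_{2\delta}^\delta=\sqrt\pi/\Gamma(1-\delta)$, we have $\E W=\sqrt\pi\gamma/2$. The convexity of $\erfc$ on $[0,\infty)$ gives both inequalities in \eqref{erfc}. If $\alpha=2d$ and $S=1$, then $W$ is constant.

(b) The positive statements follow from (a) and Proposition \ref{p:iff}. If $m<1$, then $S$ is distributed as $\beta/m$ times an independent unit exponential, where $\beta$ is Beta$(m,1-m)$. Therefore $p_s=\E\exp(-pc(m/\beta)^\delta)$ and $\gamma=c\,\E(m/\beta)^\delta$. By strict convexity, $p_s>e^{-p\gamma}$ for $p>0$.

It remains to treat $m>1$ and $\delta>1/2$. Let $R(t)=\P[Y\leqslant t]-t/\Gamma(1-\delta)$, so that $R(t)=O(\min\{t,t^2\})$. For $0<s<1$,
\[
 \frac{\Gamma(1-s)}{s\,\Gamma(1-\delta s)}=\frac{\E Y^{-s}}{s}
 =\int_0^1\frac{R(t)}{t^{1+s}}\,\d t+\frac{1}{(1-s)\Gamma(1-\delta)}
 +\int_1^\infty\frac{\P[Y\leqslant t]}{t^{1+s}}\,\d t.
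\]
The two outer expressions are meromorphic in $0<\Re s<2$. For $1<s<2$, the right one equals $\int_0^\infty R(t)t^{-1-s}\d t$.

Define $Q(p)=\E R(pcS^{-\delta})$ for all $p>0$. Then $Q\leqslant1$, and \eqref{stable} shows that $Q(p)=1-p_s-p\gamma$ for $p\leqslant1$. By Fubini's theorem,
\begin{equation}
 \int_0^\infty\frac{Q(p)}{p^{1+s}}\,\d p=c^s\,\E[S^{-\delta s}]\,\frac{\Gamma(1-s)}{s\,\Gamma(1-\delta s)},
 \qquad1<s<s_0\triangleq\min\{2,m/\delta\}.\label{mellin}
\end{equation}
Our assumptions give $1<\delta s_0<2$, so both gamma factors are negative for $s$ near $s_0$. As $s\uparrow s_0$, at least one of $|\Gamma(1-s)|$ and $\E[S^{-\delta s}]$ tends to infinity, while $\Gamma(1-\delta s)$ has a finite nonzero limit. So \eqref{mellin} tends to $+\infty$. For any $p_0>0$, the integral over $[p_0,\infty)$ stays bounded above. Hence $Q(p)>0$ for some $p<p_0$.
\end{IEEEproof}

{\em Remark.} The threshold $\delta=1/2$ is also the known threshold for $Y$ to have a non-increasing density; see, e.g., \cite{S}. For $\alpha\geqslant2d$ and $m\geqslant1$, we obtain $\erfc(\sqrt\pi\,p\gamma/2)\leqslant p_s\leqslant e^{-p\gamma}$. The two ends are the formulas given in \cite{H} for the $(1,0,1)$ network with $\alpha=4$ and for the $(1,1,1)$ network.

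\section{Networks with Uniform Mean Density}\label{s:unif}
We now keep the mean measure of the PPP, so that \eqref{camp} and \eqref{gam} hold, but allow any dependence between the positions. Let $\hat F$ be the least concave majorant of $F$ on $[0,\infty)$. Call $F$ {\em unimodal} if $S$ is constant or has a unimodal density; this includes Nakagami, Rice, and log-normal fading. For such $F$, there is a $t_*\geqslant0$ such that $\hat F$ is linear on $[0,t_*]$, $\hat F(0)=0$, and $\hat F=F$ on $[t_*,\infty)$.

\begin{proposition}[Worst case for a given mean density]\label{p:unif}
Every network with uniform mean density satisfies
\begin{equation}
 p_s\geqslant1-\frac{\alpha}{\alpha-d}\,p\gamma\label{lin}
\end{equation}
and
\begin{equation}
 1-p_s\leqslant\delta\hat F(t)+(1-\delta)\int_1^\infty\hat F(tx)\,\delta x^{-1-\delta}\,\d x,
 \qquad t\triangleq\Big(\frac{p\gamma}{(1-\delta)\E[S^{-\delta}]}\Big)^{1/\delta}.\label{env}
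\end{equation}
For every unimodal $F$ and every value of $p\gamma>0$, some network with $p=1$ and non-fading interferers attains equality in \eqref{env}. If $S=1$ and $p\gamma\leqslant1-\delta$, it also attains equality in \eqref{lin}.
\end{proposition}
\begin{IEEEproof}
Lemma \ref{l:slope} and \eqref{gam} give \eqref{lin}. For \eqref{env}, let $b+b'u$ be a supporting line of $\hat F$ at $t$. Define $\psi(u)=b'u$ for $u\leqslant t$ and $\psi(u)=\hat F(u)-b$ for $u\geqslant t$. Then $\psi$ is concave and non-decreasing with $\psi(0)=0$, hence subadditive, and $F\leqslant b+\psi$. Therefore
\begin{equation}
 F\Big(\sum_iB_iu_i\Big)\leqslant b+\sum_iB_i\psi(u_i).\label{dual}
\end{equation}
Take expectations, using \eqref{camp} and $p\Lambda=(1-\delta)t^\delta$. The range $u\leqslant t$ contributes $\delta b't=\delta(\hat F(t)-b)$. The range $u>t$ contributes the integral term of \eqref{env} minus $(1-\delta)b$. The terms in $b$ cancel, which proves \eqref{env}.

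To attain equality, we use the Poisson--Dirichlet law with parameters $(\delta,1-\delta)$ \cite{PY}. It is the law of a positive sequence $(P_k)$ with $\sum_kP_k=1$, from which a size-biased pick is Beta$(1-\delta,1)$. Consequently,
\[
 \E\sum_kg(P_k)=(1-\delta)\int_0^1g(x)\,x^{-1-\delta}\,\d x.
\]
Let $p=1$, $\tau=\max\{t,t_*\}$, and $q=(t/\tau)^\delta$. Choose the values $u_i$ as follows.
\begin{itemize}
\item With probability $1-q$, there are no nodes.
\item With probability $q(1-\delta)$, there is one node, with $\P[u>x]=(\tau/x)^\delta$ for $x\geqslant\tau$.
\item With probability $q\delta$, there are infinitely many nodes, with $u_k=\tau P_k$.
\end{itemize}
The mean measure of the $u_i$ is $(1-\delta)t^\delta\,\delta u^{-1-\delta}\d u$ on both $(0,\tau)$ and $(\tau,\infty)$. Placing node $i$ at distance $(\theta/u_i)^{1/\alpha}$ in an independent uniform direction therefore gives a uniform mean density with the prescribed $\gamma$.

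If $t\geqslant t_*$, then $q=1$, and \eqref{dual} is an equality in both remaining cases. If $t<t_*$, then $b=0$ and $\psi=\hat F$, and \eqref{dual} is an equality in all three cases. Finally, if $S=1$ and $p\gamma\leqslant1-\delta$, then $\tau=t_*=1$, and the outage probability is $q=p\gamma/(1-\delta)$.
\end{IEEEproof}

\section{Stationary Networks}
The extremal network of Proposition \ref{p:unif} is arranged around the receiver, which stationarity rules out. In this section, we also allow any channel access scheme and any power control.

The {\em active} interferers form a stationary marked point process $\{(x_i,a_i)\}$ of finite intensity $\lambda_t$, independent of $S$. The mark $a_i>0$ is the product of transmit power and fading gain, and it may depend on the whole network. The receiver is at the origin, i.e., at a location chosen independently of the interferers. Put
\[
 V(x)\triangleq\sum_ia_i|x-x_i|^{-\alpha},\qquad p_s=\P[S>\theta V(0)],\qquad
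 \rho\triangleq\lambda_tc_d\theta^\delta\E[a^\delta]\E[S^{-\delta}].
\]
The {\em load} $\rho$ is the mean number of active interferers that would cause an outage on their own. Under ALOHA, $\rho=p\gamma$. Let $\kappa_{d,\alpha}$ be the smallest constant such that $1-p_s\leqslant\kappa_{d,\alpha}\rho$ for all these networks and all $F$.

\subsection{$(u_l,u_f,u_a)$: Networks of any dimension}

\begin{proposition}\label{p:stat}
For all $\alpha>d$,
\begin{equation}
 1<\frac{\pi\delta}{\sin\pi\delta}\leqslant\kappa_{d,\alpha}\leqslant\frac1{1-\delta}.\label{kappa}
\end{equation}
The two bounds on $\kappa_{d,\alpha}$ differ by a factor of at most $4/\pi$.
\end{proposition}
\begin{IEEEproof}
The outage probability is at most $\E\sum_i\min\{1,\theta a_i|x_i|^{-\alpha}/S\}=\rho/(1-\delta)$. The last claim follows from $\sin\pi\delta\leqslant4\delta(1-\delta)$.

For the lower bound, define the cost of a finite configuration as $c_d\sum_ia_i^\delta$. Let $\kappa_0$ be the supremum of $|\{V\geqslant1\}|/\text{cost}$ over finite configurations, where $|\cdot|$ denotes volume. Repeat a configuration with a large period, shift it uniformly, and take $S=\theta=1$. This shows that $\kappa_0\leqslant\kappa_{d,\alpha}<\infty$.

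Fix $0<\kappa'<\kappa_0$ and a configuration whose compact set $E=\{V\geqslant1\}$ has $|E|\geqslant\kappa'\cdot\text{cost}$. If we multiply its positions by $\ell$ and its marks by $w\ell^\alpha$, we obtain $V\geqslant w$ on $\ell E$ at a cost of at most $w^\delta|\ell E|/\kappa'$.

Let $R>1$ and $\eta>0$. By Vitali's covering theorem, the shell $1<|x|<R$ can be filled up to volume $\eta$ by finitely many disjoint homothetic copies $E_k$ of $E$, each of diameter at most $\eta$. Put a node with mark $1$ at the origin. For each $k$, add the rescaled configuration that gives $V\geqslant w_k\triangleq\max_{x\in E_k}(1-|x|^{-\alpha})$ on $E_k$. The total field is at least $1$ on the unit ball and on every $E_k$, so
\[
 c_dR^d-\eta\leqslant\kappa_0\Big(c_d+\frac1{\kappa'}\sum_kw_k^\delta|E_k|\Big).
\]
Letting $\eta\to0$, $\kappa'\to\kappa_0$, and $R\to\infty$, in this order, we find
\[
 \kappa_0\geqslant\frac1{c_d}\int_{\R^d}\Big(1-(1-|x|^{-\alpha})_+^\delta\Big)\d x
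 =\delta\int_0^1u^{-\delta}(1-u)^{\delta-1}\,\d u=\frac{\pi\delta}{\sin\pi\delta}.
\]
\end{IEEEproof}

\subsection{$(u_l,u_f,u_a)$: Line networks with $\alpha=2$}
We first reduce the problem to finite configurations.

\begin{lemma}\label{l:transfer}
Let $d=1$, and let $\phi\geqslant0$ be non-decreasing and left-continuous. If $\int_\R\phi(V)\,\d x\leqslant C\sum_ia_i^\delta$ for every finite subset of the network, then $\E\phi(V(0))\leqslant C\lambda_t\E[a^\delta]$.
\end{lemma}
\begin{IEEEproof}
Let $V_R(x)$ be the contribution of the nodes within distance $R$ of $x$. For $|x|\leqslant L$, it is at most the field of the nodes in $[-L-R,L+R]$. By stationarity, $2L\,\E\phi(V_R(0))\leqslant2(L+R)C\lambda_t\E[a^\delta]$. Let $L\to\infty$ and then $R\to\infty$.
\end{IEEEproof}

The key step is the following inequality for $\phi_t(v)\triangleq\sqrt t-\sqrt{(t-v)_+}$, $t>0$.

\begin{lemma}\label{l:key}
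For every finite sum $V(x)=\sum_ia_i(x-x_i)^{-2}$ with real $x_i$ and positive $a_i$,
\[
 \int_\R\phi_t(V(x))\,\d x\leqslant\pi\sum_i\sqrt{a_i}.
\]
\end{lemma}
\begin{IEEEproof}
Merging coincident nodes does not increase the right side, so assume that the $x_i$ are distinct. The function $w\mapsto|\Re\sqrt w|$ is continuous and non-negative on $\mathbb C$. It vanishes on $(-\infty,0]$ and is harmonic elsewhere, so it is subharmonic. Hence
\[
 H(z)\triangleq\big|\Re\sqrt{t-V(z)}\big|-\sqrt t-\sum_i\frac{\sqrt{a_i}\,y}{|z-x_i|^2},\qquad z=x+jy,
\]
is subharmonic for $y>0$.

Near $x_i$, one of the square roots of $t-V(z)$ is $j\sqrt{a_i}/(z-x_i)+O(|z-x_i|)$. Its real part is $\sqrt{a_i}\,y/|z-x_i|^2+O(|z-x_i|)$, so $H(z)\to-\sqrt t$ as $z\to x_i$. Thus $H$ is bounded and continuous on the closed half-plane, with boundary values $-\phi_t(V(x))$. It therefore lies below its Poisson integral:
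\[
 yH(jy)\leqslant-\frac1\pi\int_\R\frac{y^2}{x^2+y^2}\,\phi_t(V(x))\,\d x.
\]
Let $y\to\infty$. Since $V(jy)=O(y^{-2})$, the left side tends to $-\sum_i\sqrt{a_i}$. Monotone convergence on the right completes the proof.
\end{IEEEproof}

\begin{proposition}[The regular line network is the worst case]\label{p:line}
For $d=1$ and $\alpha=2$, every stationary network satisfies
\begin{equation}
 p_s\geqslant1-\tfrac\pi2\rho,\label{pihalf}
\end{equation}
and $\kappa_{1,2}=\pi/2$. If the desired link is Rayleigh fading, then
\begin{equation}
 p_s\geqslant\erfc\big(\tfrac{\sqrt\pi}{2}\rho\big).\label{lineray}
\end{equation}
The uniformly shifted regular line network with $a_i=1$ attains \eqref{lineray} for every $\rho$. It attains \eqref{pihalf} for $S=1$ and $\rho=2/\pi$.
\end{proposition}
\begin{IEEEproof}
Let $I=\theta V(0)$ and $A=\pi\lambda_t\sqrt\theta\,\E\sqrt a$, so that $\pi\rho/2=A\,\E[S^{-1/2}]$. Lemmas \ref{l:transfer} and \ref{l:key}, applied to the marks $\theta a_i$, and the bound $\phi_t\leqslant\sqrt t$ give
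\[
 \E\phi_t(I)\leqslant\min\{A,\sqrt t\}.
\]
In particular, $\P[I\geqslant t]\leqslant A/\sqrt t$. Setting $t=S$ and averaging yields \eqref{pihalf}.

Under Rayleigh fading, $A=\sqrt\pi\rho/2$. Since $1-e^{-v}=\frac2{\sqrt\pi}\int_0^\infty\phi_t(v)e^{-t}\,\d t$,
\[
 1-p_s\leqslant\frac2{\sqrt\pi}\int_0^\infty\min\{A,\sqrt t\}\,e^{-t}\,\d t=\erf(A).
\]

For the regular network, the identity $\sum_k(x-k)^{-2}=\pi^2/\sin^2\pi x$ gives $I=A^2/\sin^2U$, with $U$ uniform on $(0,\pi)$. If $S=1$ and $\rho=2/\pi$, then $A=1$ and $p_s=0$. Under Rayleigh fading, $p_s=\frac1\pi\int_0^\pi e^{-A^2/\sin^2u}\,\d u=\erfc(A)$ by Craig's formula.
\end{IEEEproof}

\subsection{$(u_l,0,u_a)$: Line networks with equal powers}
Without fading or power control at the interferers, the optimal constant can be found for every $\alpha$. We use \cite[Theorem 1]{HKS}: {\em let $g$ be a convex non-increasing function of the arc distance on a circle, with $g(0)=g(0+)\leqslant\infty$. Among all choices of $n$ points $y_i$, not necessarily distinct, equally spaced points maximize $\min_y\sum_ig(\operatorname{dist}(y,y_i))$.}

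\begin{proposition}\label{p:equal}
Let $d=1$, $\alpha>1$, and $a_i=1$. For every $F$,
\[
 p_s\geqslant1-\tfrac12\ell_\alpha\rho,\qquad\ell_\alpha\triangleq\big(2(2^\alpha-1)\zeta(\alpha)\big)^{1/\alpha}.
\]
The uniformly shifted regular line network attains equality for $S=1$ and $\rho=2/\ell_\alpha$.
\end{proposition}
\begin{IEEEproof}
Take $n$ nodes, and let $E=\{V\geqslant t\}$ and $T=|E|$. The map $\sigma(x)=|E\cap(-\infty,x]|$ does not increase distances, and it maps $E$ onto $[0,T]$. Hence $\sum_i|y-\sigma(x_i)|^{-\alpha}\geqslant t$ for all $y\in[0,T]$.

The larger kernel $g(y)=\sum_{k\in\mathbb Z}|y+kT|^{-\alpha}$ is convex on $(0,T)$ and symmetric about $T/2$. So the quoted theorem applies on the circle $\R/T\mathbb Z$, and
\[
 t\leqslant\sum_{k\in\mathbb Z}\big|(k+\tfrac12)T/n\big|^{-\alpha}=(n\ell_\alpha/T)^\alpha.
\]
Thus $|E|\leqslant n\ell_\alpha t^{-\delta}$. Lemma \ref{l:transfer} with $\phi(v)=\one_{v>t}$ gives $\P[V(0)>t]\leqslant\lambda_t\ell_\alpha t^{-\delta}$. By continuity of the right side, the same bound holds for $\P[V(0)\geqslant t]$. Now set $t=S/\theta$ and average.

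In the regular network with spacing $\ell_\alpha\theta^\delta$, the minimum of $\theta V$ is taken at the midpoints and equals $1$. So $p_s=0$ for $S=1$.
\end{IEEEproof}

Table \ref{t:sum} collects the lower bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|c|}
\hline
Placement & Conditions & Lower bound on $p_s$ & Prop.\\\hline
Arbitrary & $F$ subadditive & $1-p\gamma$ & \ref{p:iff}\\
Arbitrary & Rayleigh desired link & \eqref{ray} & \ref{p:ray}\\
Poisson & $\alpha\geqslant2d$ & $\erfc(\sqrt\pi\,p\gamma/2)$ & \ref{p:ppp}\\
Uniform mean density & none & $1-\alpha p\gamma/(\alpha-d)$ and \eqref{env} & \ref{p:unif}\\
Stationary, $d=1$ & $\alpha=2$ & $1-\pi\rho/2$ & \ref{p:line}\\
Stationary, $d=1$ & $\alpha=2$, Rayleigh desired link & $\erfc(\sqrt\pi\rho/2)$ & \ref{p:line}\\
Stationary, $d=1$ & $a_i=1$ & $1-\ell_\alpha\rho/2$ & \ref{p:equal}\\\hline
\end{tabular}
\caption{Lower bounds on the success probability. Under ALOHA, $\rho=p\gamma$.}
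\label{t:sum}
\end{table}

\section{Throughput}
The maximum full-duplex throughput $p_{T\max}=\sup_p p\,p_s$ is evaluated in \cite{H} as $1/(e\gamma)$, under the assumption $p_s=e^{-p\gamma}$. The bounds above remove this assumption.

\begin{proposition}[Maximum throughput of ALOHA networks]
Let $\gamma\geqslant1$. If the placement is sub-Poisson and \eqref{nbu} holds, then $p_{T\max}\leqslant1/(e\gamma)$. In the other direction,
\[
 p_{T\max}\geqslant
 \begin{cases}
 1/(e(1+\gamma)) & \text{for a Rayleigh desired link and any placement,}\\
 0.27/\gamma & \text{for a PPP with $\alpha\geqslant2d$ and any fading,}\\
 (1-\delta)/(4\gamma) & \text{for uniform mean density and any fading.}
 \end{cases}
\]
\end{proposition}
\begin{IEEEproof}
The upper bound follows from Proposition \ref{p:iff}(b). For the lower bounds, insert $p=1/(1+\gamma)$ in \eqref{ray}, $p=0.6/\gamma$ in \eqref{erfc}, and $p=(1-\delta)/(2\gamma)$ in \eqref{lin}.
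\end{IEEEproof}

\section{Discussion and Concluding Remarks}
The two halves of \eqref{conj} rest on different properties of a network.
\begin{itemize}
\item The upper bound needs limited clustering and a desired link that satisfies \eqref{nbu}. It holds for deterministic, Poisson, and all other sub-Poisson placements when $0\leqslant u_f\leqslant1$.
\item The lower bound can fail when two interferers together do more harm than the sum of their separate effects. This can happen whenever $u_f<1$. Poisson placement compensates for it exactly when $\alpha\geqslant2d$.
\item If only a uniform mean density is known, $\gamma$ still gives a guarantee on the outage probability, and Proposition \ref{p:unif} gives the best one.
\end{itemize}

We have not determined $\kappa_{d,\alpha}$ except for $(d,\alpha)=(1,2)$. Neither bound in \eqref{kappa} is the answer in general. The upper bound is $2$ at $(1,2)$, where the true value is $\pi/2$. The lower bound is $\pi/(2\sqrt2)\approx1.11$ at $(1,4)$, where Proposition \ref{p:equal} gives $\kappa_{1,4}\geqslant\pi/(2\cdot3^{1/4})\approx1.19$. For planar networks with $\alpha=4$, we know only that $\pi/2\leqslant\kappa_{2,4}\leqslant2$.

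\end{document}
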